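\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Rb}{\bar{\mathcal{R}}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\cb}{\mathbf{c}}
\newcommand{\hb}{\mathbf{h}}
\newcommand{\tb}{\mathbf{t}}
\newcommand{\ib}{\mathbf{i}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\hl}{\underline{h}}
\newcommand{\hu}{\overline{h}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Exact Asymptotics for the Scan Statistic by Gaussian Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
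We revisit the detection of a rectangle with elevated mean in a $d$-dimensional grid of Gaussian measurements.
\citet{SA} obtained the limiting size and power of the adaptive multiscale scan, and of its oracle, non-adaptive and $\eps$-net versions, using boundary crossing theory for locally stationary fields, Poisson approximation and metric entropy.
We give a short proof that needs none of these.
The scan is compared, from above and from below, with independent copies of one Gaussian field whose maximum is exactly a weighted sum of a normal variable and $\chi_3$ variables.
The only results we quote are the normal comparison inequality and the reflection principle.
One argument covers all four scans, and it also identifies the range of scales for which the stated level is attained.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A standard way to look for a localized anomaly in an image or a sensor array is to standardize the sum of the data over each rectangle, and to raise an alarm when one of these scores is too large.
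Calibrating this procedure, the scan, requires the law of the maximum of many strongly dependent variables.
For Gaussian noise, \citet{SV} found a Gumbel limit for the scan over intervals, and \citet{Kab} did so for cubes and rectangles in any dimension.
That maximum is driven by the smallest windows, which motivates critical values that vary with the scale, as in \citet{DS}.

The main theorem of \citet{SA} is a Gumbel limit for such an \emph{adaptive} scan.
On the grid $\{1,\dots,n\}^d$, a rectangle with sides $h_1,\dots,h_d \ge \hl$ is given the critical value
\[
v + \frac{(4d-1)\log v - \log(4^d\sqrt{2\pi}) + \tau}{v},
\qquad
v^2 = 2\sum_{j=1}^d \log\Big[\frac{n}{h_j}\Big(1+\log\frac{h_j}{\hl}\Big)^2\Big].
\]
When $\hl/\log n \to \infty$, the probability of a false alarm tends to $1-\exp(-e^{-\tau})$.
They also compute the limiting power and treat three related scans.
A simplified form of this calibration was later found to perform well in finite samples by \citet{WP}.

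Their proof, the only one we know of, follows \citet{Kab}.
It passes to a continuous white noise by Dudley's entropy bound.
It then applies the theorems of \citet{CL} on constant and non-constant boundaries, which descend from the work of \citet{Pic} and involve a tangent process and the value of Pickands' constant.
The local estimates are assembled by the Chen--Stein method \citep{AGG}.

Our starting point is that the correlation between nearby rectangles is nearly one minus a weighted $\ell_1$ distance, and that a field with \emph{exactly} this correlation is solvable.
If $W$ is a Brownian motion, then $2W(t)-W(1)$ has covariance $1-2|t-t'|$ on $[0,1]$, and its maximum has the $\chi_3$ distribution.
Adding independent copies, one per coordinate, gives the field we need, and the maximum of the sum is the sum of the maxima.

\begin{quote}
{\em Contribution 1.}
We derive the limiting size of the adaptive scan from two applications of the normal comparison inequality, with this field as the reference.
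The argument works directly on the grid, and applies without change to the multiscale scan, the oracle scan and their $\eps$-net approximations.
\end{quote}

The power does not call for a second extreme value analysis.

\begin{quote}
{\em Contribution 2.}
We deduce the limiting power from the null result by resampling a single Gaussian coordinate.
The equivalence of the exact and approximate P-values then follows from monotonicity.
\end{quote}

Several ingredients are classical.
Cutting the index set into separated blocks, discretizing, and decoupling by normal comparison goes back to \citet{Ber}; see \citet[Ch.~12]{LLR}, and \citet{Hus} for locally stationary processes and moving boundaries.
Exact formulas for processes with a triangular covariance are due to \citet{Sle61} and \citet{SS}.
The $\chi_3$ law is the one-dimensional marginal in the $2M-X$ theorem of \citet{Pit}.
\citet{Kab} uses the additive structure of the tangent process to factor the Pickands constant of the scan, and \citet{SA} already sort rectangles by their overlap with the anomaly when computing power.
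What we add is the use of an exactly additive, exactly solvable field on blocks of fixed size, which replaces the Pickands theory altogether.
We have not found this in the literature.

Section~\ref{sec:main} describes the tests and states the results.
Section~\ref{sec:discussion} compares the statements with the original ones, and Section~\ref{sec:proofs} contains the proofs.

We end with some notation.
Vectors are in bold and $[n]=\{1,\dots,n\}$.
The standard normal density, distribution function and survival function are $\phi$, $\Phi$ and $\bar\Phi$.
A rectangle is a set $R=\times_{j=1}^d (a_j,b_j]$, with sides $h_j=b_j-a_j$, shape $\hb=(h_1,\dots,h_d)$ and volume $|R|$.
If its endpoints are integers, we identify it with the $|R|$ grid points it contains.
The dimension $d$ is fixed, other quantities may depend on $n$, and limits are as $n\to\infty$ unless we say otherwise.

\section{Model, methodology, and theory}
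\label{sec:main}

We observe $y(\ib)=x(\ib)+\xi(\ib)$ for $\ib\in[n]^d$, where the $\xi(\ib)$ are independent standard normal variables.
The null hypothesis is $\xb=\mathbf{0}$.
The score of a rectangle is $y[R]=|R|^{-1/2}\sum_{\ib\in R}y(\ib)$, and $x[R]$ and $\xi[R]$ are defined likewise.
The correlation of $\xi[R]$ and $\xi[R']$, and the associated distance, are
\[
\rho(R,R')=\frac{|R\cap R'|}{\sqrt{|R||R'|}},
\qquad
\delta(R,R')=\sqrt{2-2\rho(R,R')}.
\]
These formulas make sense for real endpoints too.
There $\delta$ is still a metric, being the $L^2$ distance between normalized indicator functions.

Each scan is specified by a class $\Rb$ of rectangles in $(0,n]^d$, whose members with integer endpoints form the class $\Rc$, and by critical values
\begin{equation}\label{eq:u}
u_\tau(R)=v(R)+\frac{(2p-1)\log v(R)+\kappa+\tau}{v(R)},
\end{equation}
where $p$ is the number of free parameters of a rectangle in $\Rb$.
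To each scan we also attach two numbers, $N$ and $\lambda_n$.

\subsection{The multiscale and adaptive scans}

Given integers $\hl\le\hu\le n/e$, let $\Rb$ consist of the rectangles with all sides in $[\hl,\hu]$.
Set $p=2d$, $\kappa=-\log(4^d\sqrt{2\pi})$, $N=(n/\hl)^d$, and
\[
v(R)^2=2\sum_{j=1}^d\log\frac{n}{\hl\,w(h_j/\hl)},
\qquad
\lambda_n=\bigg(\int_1^{\hu/\hl}\Big(1-\frac{s\hl}{n}\Big)\frac{w(s)}{s^2}\,ds\bigg)^d .
\]
The weight $w(s)=1$ gives the \emph{multiscale scan}, and $w(s)=s/(1+\log s)^2$ gives the \emph{adaptive scan}.
In both cases $\int_1^\infty w(s)s^{-2}ds=1$, so that $\lambda_n\to1$ exactly when $\hu/\hl\to\infty$.

\subsection{The oracle scan}

Given an integer shape $\hb^\star$ with sides at most $n/e$, let $\Rb$ consist of the rectangles of that shape, and write $\hl=\min_j h_j^\star$.
Set $p=d$, $\kappa=-\log\sqrt{2\pi}$, and
\[
N=\prod_{j=1}^d \frac{n}{h_j^\star},
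\qquad
v^2=2\log N,
\qquad
\lambda_n=\prod_{j=1}^d\Big(1-\frac{h_j^\star}{n}\Big).
\]
Now $\lambda_n\to1$ exactly when $\max_j h_j^\star/n\to0$.

\subsection{Approximate scans}

A class $\Sc\subset\Rc$ is an \emph{$\eps$-covering} of $\Rc$ if every member of $\Rc$ is within $\delta$-distance $\eps$ of a member of $\Sc$.
For any of the three scans and any such $\Sc$, define the test
\[
T_{\Sc,\tau}=I\big\{y[R]>u_\tau(R)\text{ for some }R\in\Sc\big\}.
\]
The full scan is the case $\Sc=\Rc$, $\eps=0$.
The nominal level $\alpha\in(0,1)$ corresponds to $\tau_\alpha=-\log(-\log(1-\alpha))$, and the P-value $\hat\alpha_\Sc$ is the infimum of the $\alpha$ for which $T_{\Sc,\tau_\alpha}=1$.

\subsection{Asymptotic theory}

We assume throughout that
\begin{equation}\label{eq:assume}
\hl/\log n\to\infty,\qquad N\to\infty,\qquad \eps^2\log N\to0 .
\end{equation}
The last condition holds whenever $\eps\sqrt{\log n}\to0$.
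Our main result is the following.

\begin{theorem}\label{thm:size}
For each of the three scans and every fixed $\tau\in\RR$,
\[
\PP_{\mathbf 0}\{T_{\Sc,\tau}=0\}=\exp(-\lambda_ne^{-\tau})+o(1).
\]
In particular, $T_{\Sc,\tau_\alpha}$ has asymptotic size $\alpha$ if and only if $\lambda_n\to1$.
\end{theorem}

For the alternative, take any $R^\star\in\Rc$ and $\mu\ge0$, both allowed to vary with $n$, and write $v^\star=v(R^\star)$.
The \emph{flat signal} equals $\mu|R^\star|^{-1/2}$ on $R^\star$ and vanishes elsewhere.

\begin{theorem}\label{thm:power}
For each of the three scans and every fixed $\tau\in\RR$, the flat signal satisfies
\begin{equation}\label{eq:power}
\PP_\xb\{T_{\Sc,\tau}=0\}=\exp(-\lambda_ne^{-\tau})\,\Phi(v^\star-\mu)+o(1).
\end{equation}
If $\Sc=\Rc$, then \eqref{eq:power} holds with ``$\le$'' for every nonnegative signal with $x[R^\star]\ge\mu$.
\end{theorem}

Since the theorem holds along arbitrary sequences of signals, flat signals are asymptotically least favorable.
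Suppose that $\lambda_n\to1$ and $\tau=\tau_\alpha$.
Then the minimum power of the full scan, over nonnegative signals with $x[R]\ge\mu$ for some $R\in\Rc$ of the same shape as $R^\star$, tends to
\[
\begin{cases}
1, & \mu-v^\star\to\infty,\\
\alpha+(1-\alpha)\Phi(z), & \mu-v^\star\to z\in\RR,\\
\alpha, & \mu-v^\star\to-\infty.
\end{cases}
\]

\begin{theorem}\label{thm:pvalue}
Under the null hypothesis, and under any sequence of flat signals, $\hat\alpha_\Sc-\hat\alpha_\Rc\to0$ in probability.
\end{theorem}

\section{Discussion}
\label{sec:discussion}

Theorem~\ref{thm:size} gives Theorems 1, 3 and 5 of \citet{SA}, Theorem~\ref{thm:power} gives their Theorems 2, 4 and 6, and Theorem~\ref{thm:pvalue} gives their Theorem 7, for the signals considered in its proof.
We refer to the September 2014 arXiv version, and comment here on the differences.

{\em The range of scales.}
The conditions $N\to\infty$ and $\lambda_n\to1$ are not stated there, but the conclusion fails without them.
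For $\lambda_n$, this is part of Theorem~\ref{thm:size}.
For example, with $\hu=2\hl$ the size of the multiscale scan tends to $1-(1-\alpha)^{1/2^d}$.
If $N$ stays bounded, then $v$ is bounded away from $0$ and $\infty$, and $\Rc$ meets a bounded number of the tiles of Section~\ref{sec:tiles}.
By \eqref{eq:block} and Lemma~\ref{lem:field}, the size is then at most $e^{-c\tau^2}$ for some $c>0$ and all large $\tau$, which rules out a Gumbel limit.
So nothing is lost by assuming \eqref{eq:assume}.

{\em Conventions.}
The power is printed there with $\bar\Phi$ in place of $\Phi$.
This is a slip of sign, since power increases with $\mu$.
We also read the minimum over rectangles in their definition of the alternative as a maximum, in line with their proofs.
Counting $h_j+1$ points per side, as they do, changes $v^2$ by $o(1)$ and has no effect.

{\em Signals of arbitrary sign.}
Like \citet{SA}, we have positive signals in mind.
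The inequality in Theorem~\ref{thm:power} also holds for signed signals supported on $R^\star$, provided $|R^\star|=o(n^d)$.
To see this, in the upper bound of Section~\ref{sec:proof-size} discard the tiles containing a rectangle that meets $R^\star$.
Their total mass is $O_\eta(|R^\star|/n^d)$, and the scores in the remaining tiles are pure noise and independent of $y[R^\star]$.
We do not treat signed signals that occupy a positive fraction of the grid.

\section{Proofs}
\label{sec:proofs}

We first study the reference field, and then cut the set of rectangles into tiles on which the scan resembles it.
Below, $\eta>0$ is a small parameter.
Constants in $O(\cdot)$ depend only on $d$ and $\tau$, those in $O_\eta(\cdot)$ may also depend on $\eta$, and estimates hold for $n$ large enough given $\eta$.

\subsection{Comparison with a solvable Gaussian field}

\begin{lemma}[Normal comparison; {\citealp[Th.~4.2.1]{LLR}}]\label{lem:compare}
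Let $(X_i)$ and $(X_i')$ be centered Gaussian vectors with unit variances and nonnegative correlations $r_{ik}$ and $r'_{ik}$.
For any real numbers $u_i$,
\[
\PP\{X_i\le u_i\ \forall i\}-\PP\{X_i'\le u_i\ \forall i\}
\le\frac1{2\pi}\sum_{i<k\,:\,r_{ik}>r_{ik}'}\frac{r_{ik}-r_{ik}'}{\sqrt{1-r_{ik}^2}}\exp\Big(-\frac{u_i^2+u_k^2}{2(1+r_{ik})}\Big).
\]
\end{lemma}

When the sum is empty, this is the inequality of \citet{Sle62}: raising correlations makes it more likely that all variables stay below their thresholds.

Let $G$ be standard normal and let $W_1,\dots,W_p$ be standard Brownian motions, all independent.
For $\cb\in(0,\infty)^p$ with $\sum_kc_k\le1$, put $\gamma_k=\sqrt{c_k/2}$ and $\sigma^2=1-\sum_k\gamma_k^2$, and define
\[
Y_\cb(\tb)=\sigma G+\sum_{k=1}^p\gamma_k\big(2W_k(t_k)-W_k(1)\big),\qquad \tb\in[0,1]^p .
\]
The $k$th bracket has covariance $4\min(t_k,t_k')-2t_k-2t_k'+1=1-2|t_k-t_k'|$, so
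\begin{equation}\label{eq:covY}
\mathrm{Cov}\big(Y_\cb(\tb),Y_\cb(\tb')\big)=1-\sum_k c_k|t_k-t_k'| .
\end{equation}
By the reflection principle, $(\max W_k,W_k(1))$ has density $2(2a-b)\phi(2a-b)$ on $\{(a,b):a\ge\max(b,0)\}$.
Given $2a-b=z$, the variable $a$ ranges over $[0,z]$.
Hence $\chi_k=2\max W_k-W_k(1)$ has density $2z^2\phi(z)$ on $z>0$, and
\begin{equation}\label{eq:maxY}
\max_{[0,1]^p}Y_\cb=\sigma G+\sum_k\gamma_k\chi_k .
\end{equation}
Define the grid $\Gamma_m=\{0,\frac1m,\dots,1\}^p$ and the function $q(\cb,u)=\bar\Phi(u)\prod_k(c_ku^2)$.

\begin{lemma}\label{lem:field}
As $u\to\infty$ and $m/u^2\to\infty$, uniformly over $\cb$ with coordinates bounded away from zero,
\[
\PP\Big\{\max_{[0,1]^p}Y_\cb>u\Big\}\sim q(\cb,u)
\qquad\text{and}\qquad
\PP\Big\{\max_{\Gamma_m}Y_\cb>u\Big\}\sim q(\cb,u).
\]
\end{lemma}

\begin{proof}
Let $G_1,\dots,G_p$ be further independent standard normal variables.
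Then $S=\sigma G+\sum_k\gamma_kG_k$ is standard normal.
By \eqref{eq:maxY} and the form of the density of $\chi_k$,
\[
\PP\{\max Y_\cb>u\}=\bar\Phi(u)\,\EE\Big[\prod_k2(G_k)_+^2\,\Big|\,S>u\Big].
\]
Write $G_k=\gamma_kS+G_k'$, where $G'_k$ is independent of $S$ and has variance at most $1$.
Given $S>u$, all moments of $S-u$ stay bounded, so $G_k/u-\gamma_k\to0$ in every $L^r$, $r<\infty$.
The conditional expectation is therefore asymptotic to $\prod_k2\gamma_k^2u^2=\prod_kc_ku^2$.
This is the first claim.

For the second, let $\theta=u/\sqrt m\to0$.
Between grid points, $W_k$ is its linear interpolant plus $m^{-1/2}$ times a standard Brownian bridge, independent of the grid values.
So on each of the $m^p$ cells, $Y_\cb$ is at most its largest value at a corner plus $V/\sqrt m$, where $V$ is $\sqrt2$ times the sum of the maxima of $p$ standard bridges.
This $V$ is independent of $Y_\cb$ on $\Gamma_m$, and has a fixed law with a Gaussian tail.

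Suppose that $\max Y_\cb>u+\sqrt\theta/u$ while $\max_{\Gamma_m}Y_\cb\le u$.
Then for some cell and some corner $\tb$ of it, $V>\theta^{-1/2}$ and $u-V/\sqrt m<Y_\cb(\tb)\le u$.
Since $\phi(u-s)\le\phi(u)e^{us}$ and $m=u^2/\theta^2$, the probability of this is at most
\[
(2m)^p\,\frac{\phi(u)}u\,\EE\big[e^{\theta V};V>\theta^{-1/2}\big]
\le 2^pu^{2p}\,\frac{\phi(u)}u\,\EE\big[V^{4p}e^{V};V>\theta^{-1/2}\big]
=o(q(\cb,u)).
\]
As $q(\cb,u+\sqrt\theta/u)\sim q(\cb,u)$, the second claim follows from the first.
\end{proof}

\subsection{Tiling the set of rectangles}
\label{sec:tiles}

Let $R$ and $R'$ overlap, with projections $I_j$ and $I_j'$ on the $j$th axis.
Put $i_j=|I_j\cap I_j'|$, $f_j=|I_j\setminus I_j'|$ and $g_j=|I'_j\setminus I_j|$.
Then $f_j+g_j=|a_j-a_j'|+|b_j-b_j'|$, and
\begin{equation}\label{eq:rho}
\rho(R,R')^{-2}=\prod_j(1+f_j/i_j)(1+g_j/i_j).
\end{equation}
In particular, with $\rho=\rho(R,R')$,
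\begin{equation}\label{eq:close}
|a_j-a_j'|+|b_j-b_j'|\le(\rho^{-2}-1)\min(h_j,h_j'),
\qquad
|\log (h_j/h_j')|\le2\log(1/\rho).
\end{equation}

\paragraph{Blocks.}
For the multiscale and adaptive scans, view an interval as a point $(a,b)$ of the half-plane $\{a<b\}$.
Call a half-open square $Q$ in this half-plane \emph{small} if its side $\ell$ is at most $\eta H$, where $H=\inf_Q(b-a)$.
An \emph{$\eta$-block} is a product $B=Q_1\times\dots\times Q_d$ of small squares, regarded as a set of rectangles.
Let $\cb(B)\in\RR^{2d}$ list each of the numbers $\ell_j/(2H_j)$ twice.
For the oracle scan, a rectangle is determined by its corner $\ab$.
An $\eta$-block is then a box of corners with sides $\eta h_j^\star$, and $\cb(B)=(\eta,\dots,\eta)$.

In either case, let $\tb\mapsto R_B(\tb)$ be the natural affine parametrization of $B$ by the unit cube of $\RR^p$.
Within a block, $i_j=(1+O(\eta))H_j$ and $f_j+g_j\le2\eta H_j$, where $H_j=h_j^\star$ for the oracle.
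Taking logarithms in \eqref{eq:rho} gives
\begin{equation}\label{eq:local}
1-\rho\big(R_B(\tb),R_B(\tb')\big)=(1+O(\eta))\sum_kc_k(B)\,|t_k-t_k'| .
\end{equation}
Comparing with \eqref{eq:covY}, Slepian's inequality shows that for small $\eta$ and all $u$,
\begin{equation}\label{eq:block}
\PP\Big\{\max_{R\in B\cap\Rc}\xi[R]\le u\Big\}\ge\PP\big\{\max Y_{2\cb(B)}\le u\big\}.
\end{equation}

\paragraph{Tiles.}
For the multiscale and adaptive scans, the maximal small dyadic squares partition the half-plane; this is a Whitney decomposition.
The parent of such a square is not small, so $2\ell>\eta(H-2\ell)$ and $\ell\ge\eta H/3$.
A \emph{tile} is a product of $d$ of these squares.
For the oracle scan, the tiles are the $\eta$-blocks of a regular partition of $\RR^d$.
In all cases the tiles are disjoint, they cover $\Rb$, and $\eta/6\le c_k(B)\le\eta$.

Let $\Bc^+$ be the set of tiles that meet $\Rb$.
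Let $\Bc^-$ be the set of tiles contained in $\Rb$; for the multiscale and adaptive scans, we also require that their rectangles have all sides at most $e^{1/\eta}\hl$.
Set $w(s)=1$ for $s<1$, and define a measure on rectangles by
\[
\Lambda=\prod_j\frac{da_j}{n}\,\frac{w(s_j)\,ds_j}{s_j^2}\quad\text{with } s_j=\frac{h_j}{\hl},
\qquad\text{or, for the oracle,}\qquad
\Lambda=\prod_j\frac{da_j}n .
\]
Then $\Lambda(\Rb)=\lambda_n\le1$.

For both weights, $\log w$ is a $1$-Lipschitz function of $\log s$, and $w\ge1/2$, $w(s)=o(s)$, and $\int_s^\infty w(t)t^{-2}dt\le1/(1+\log s)$ for $s\ge1$.
It follows that, uniformly over the tiles of $\Bc^+$, we have $v\to\infty$ and $v^2\le2\log N+O(1)$.

\begin{lemma}\label{lem:tiles}
The tiles have the following properties.
\begin{enumerate}
\item If $B\in\Bc^+$ and $\inf_Bu_\tau\le u\le\sup_Bu_\tau$, then $q(\cb(B),u)=(1+O(\eta))e^{-\tau}\Lambda(B)$. Also, $\max_{B\in\Bc^+}\Lambda(B)\to0$.
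\item The total $\Lambda$-mass of $\Bc^+$, and that of $\Bc^-$, is $\lambda_n+O(\eta)$.
\item There are $O_\eta(N)$ tiles in $\Bc^-$, and on them $u_\tau^2\sim2\log N$. The rectangles of any one of them overlap rectangles of only $O_\eta(1)$ others.
\item There is $\delta_\eta>0$ such that $\delta(R_B(\tb),R')\ge\delta_\eta$ whenever $B$ is a tile, $\tb\in[\eta,1-\eta]^p$ and $R'\notin B$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\em Part 1.}
Squaring \eqref{eq:u} gives $u_\tau^2/2=v^2/2+(2p-1)\log v+\kappa+\tau+o(1)$, whence
\[
u_\tau^{2p}\,\bar\Phi(u_\tau)\sim\frac{e^{-\kappa}}{\sqrt{2\pi}}\,e^{-\tau}e^{-v^2/2}.
\]
For the oracle, this gives $q\sim e^{-\tau}\eta^d/N=e^{-\tau}\Lambda(B)$.
For the other scans, it gives $q\sim e^{-\tau}e^{-v^2/2}\prod_j\ell_j^2/H_j^2$, while $\Lambda=e^{-v^2/2}\prod_jh_j^{-2}da_j\,db_j$.
It remains to note that $\log h_j$, and hence $v^2$, varies by $O(\eta)$ over a tile, and that $v\to\infty$.

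{\em Part 2.}
Over a tile of $\Bc^+$, each of $a_j/n$, $b_j/n$ and $\log s_j$ varies by at most $2\eta$.
So a tile of $\Bc^+\setminus\Bc^-$ lies in the region where all $a_j/n\in[-1,2]$ and all $s_j\ge1/2$, and for some $j$ it lies in one of the sets
\[
|a_j|\le2\eta n,\quad |b_j-n|\le2\eta n,\quad |\log(h_j/\hl)|\le2\eta,\quad|\log(h_j/\hu)|\le2\eta,\quad \log s_j\ge1/\eta-1 .
\]
Within that region each set has mass $O(\eta)$, because $w(s)/s$ is bounded there and by the tail bound on $w$.
For the oracle, only the first two sets occur.

{\em Part 3.}
In $\Bc^-$, the sides of the tiles and of their rectangles are within constant factors, depending on $\eta$, of $\hl$ (of $h_j^\star$ for the oracle).
The tiles are disjoint, so both counts follow by comparing volumes.
Also, $v^2=2\log N+O_\eta(1)$ on these tiles.

{\em Part 4.}
For some $j$, an endpoint of $R'$ differs from that of $R_B(\tb)$ by at least $\eta^2h_j/6$, where $h_j$ is the side of $R_B(\tb)$.
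By \eqref{eq:close}, either $\rho=0$ or $\rho^{-2}\ge1+\eta^2/6$.
\end{proof}

\subsection{Proofs: main results}

Write $A_\tau(\Sc)$ for the event that $\xi[R]\le u_\tau(R)$ for all $R\in\Sc$.

\subsubsection{Proof of Theorem~\ref{thm:size}}
\label{sec:proof-size}

Fix $\eta$, and let $K$ be a large enough constant depending only on $d$.

{\em Lower bound.}
To each $B\in\Bc^+$ attach the threshold $u_B=\inf_Bu_\tau$ and an independent copy $Y_B$ of $Y_{(1+K\eta)\cb(B)}$.
Match $\xi[R_B(\tb)]$ with $Y_B(\tb)$.
The scores are at least as correlated as their matches: within a tile by \eqref{eq:covY} and \eqref{eq:local}, and across tiles because $\rho\ge0$.
By Slepian's inequality, Lemma~\ref{lem:field}, and Parts 1 and 2 of Lemma~\ref{lem:tiles},
\[
\PP(A_\tau(\Sc))\ge\prod_{B\in\Bc^+}\PP\{\max Y_B\le u_B\}
=\prod_{B\in\Bc^+}\Big(1-(1+O(\eta))e^{-\tau}\Lambda(B)\Big)
=\exp\big(-\lambda_ne^{-\tau}+O(\eta)\big).
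\]

{\em Upper bound.}
Rounding down the $a_j$ and the $h_j$ maps $\Rb$ into $\Rc$.
By \eqref{eq:rho}, it moves each rectangle by $O(\hl^{-1/2})$ in the metric $\delta$.
So every member of $\Rb$ is within $\bar\eps=\eps+O(\hl^{-1/2})$ of $\Sc$, and $\bar\eps^2\log N\to0$ by \eqref{eq:assume}.
We may therefore choose integers $m\le(\log N)^2$ such that
\[
m/\log N\to\infty\qquad\text{and}\qquad m\bar\eps^2\to0 .
\]
For $B\in\Bc^-$ and $\tb\in\Gamma_m$, pick $S_B(\tb)\in\Sc$ within $\bar\eps$ of $R_B(\eta\mathbf 1+(1-2\eta)\tb)$.

By Part 4 of Lemma~\ref{lem:tiles}, $S_B(\tb)\in B$, and rectangles picked in different tiles are at distance at least $\delta_\eta/2$.
Their correlation is thus at most some $r=r(\eta)<1$.
Within one tile, the original rectangles are at mutual distance at least a constant times $\sqrt{\eta/m}$, by \eqref{eq:local}.
As $\bar\eps=o(m^{-1/2})$, moving them changes these distances by a factor $1+o(1)$.
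Hence
\[
1-\rho\big(S_B(\tb),S_B(\tb')\big)\ge(1-K\eta)\sum_kc_k(B)\,|t_k-t_k'| .
\]

This time let $u_B=\sup_Bu_\tau$, and let the $Y_B$ be independent copies of $Y_{(1-K\eta)\cb(B)}$.
Apply Lemma~\ref{lem:compare} with $X=(\xi[S_B(\tb)])$ and $X'=(Y_B(\tb))$.
By the last display, pairs from the same tile do not appear in the sum.
By Part 3 of Lemma~\ref{lem:tiles}, there are $O_\eta(Nm^{2p})$ correlated pairs from different tiles, and each contributes at most $N^{-2/(1+r)+o(1)}$.
Since $2/(1+r)>1$ and $m\le(\log N)^2$, the sum tends to zero.
As $m/u_B^2\to\infty$, Lemmas~\ref{lem:field} and~\ref{lem:tiles} give
\[
\PP(A_\tau(\Sc))\le\prod_{B\in\Bc^-}\PP\Big\{\max_{\Gamma_m}Y_B\le u_B\Big\}+o(1)
=\exp\big(-\lambda_ne^{-\tau}+O(\eta)\big)+o(1).
\]
Letting $n\to\infty$ and then $\eta\to0$ in the two bounds proves the theorem. \qed

\subsubsection{Preliminaries for the power}

Since $A_\tau(\Sc)$ increases with $\tau$, Theorem~\ref{thm:size} remains true when $\tau$ is replaced by $\tau+o(1)$ on its left-hand side.
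Given $R_0\in\Rc$, write $v_0=v(R_0)$ and $\rho(R)=\rho(R,R_0)$, and let
\[
\Nc=\{R\in\Rc:\rho(R)>v_0^{-3}\}.
\]
The next lemma says that $\Nc$ is too small to matter under the null.
It also says that, outside $\Nc$, a shift of order $v_0\rho(R)$ amounts to a negligible change in $\tau$.

\begin{lemma}\label{lem:near}
We have $u_\tau=v_0+o(1)$ uniformly on $\Nc$, and $\PP\{\max_{R\in\Nc}\xi[R]>\sqrt{v_0}\}\to0$.
Moreover, there is $\theta\to0$ such that $2v_0\rho(R)\le\theta/v(R)$ for all $R\in\Rc\setminus\Nc$.
\end{lemma}

\begin{proof}
By \eqref{eq:close} and the Lipschitz property of $w$, we have $|v(R)^2-v_0^2|\le4d\log(1/\rho(R))$.
On $\Nc$ this gives $v=v_0+o(1)$, hence the first claim.
Off $\Nc$ it gives
\[
v_0\,\rho\,v\le v_0^2\rho+v_0\sqrt{4d\rho}=O(v_0^{-1/2}),
\]
which is the last claim.
By \eqref{eq:close} again, the sides of a member of $\Nc$ are within a factor $v_0^6$ of those of $R_0$.
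Such a rectangle also overlaps $R_0$, so for a fixed $\eta$ the set $\Nc$ meets $v_0^{O(1)}$ tiles.
By \eqref{eq:block} and Lemma~\ref{lem:field}, the level $\sqrt{v_0}$ is exceeded in each with probability $O(v_0^pe^{-v_0/2})$.
A union bound gives the second claim.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:power}}

{\em Upper bound.}
Let $\xb$ be nonnegative and let $R_0\in\Sc$.
With $G$ a standard normal variable independent of the noise, define
\[
\xi'[R]=\xi[R]+\rho(R)\big(G-\xi[R_0]\big).
\]
The field $\xi[R]-\rho(R)\xi[R_0]$ is independent of $\xi[R_0]$.
So $\xi'$ has the law of $\xi$ and is independent of $\xi[R_0]$.
With probability tending to one, $|G-\xi[R_0]|\le v_0$ and $\max_\Nc\xi'\le\sqrt{v_0}$.

Suppose that these two bounds hold and that the test accepts.
Then $\xi\le u_\tau$ on $\Sc$, because $\xb$ is nonnegative, and so $\xi'\le u_{\tau+\theta}$ on $\Sc$ by Lemma~\ref{lem:near}.
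Also, $\xi[R_0]\le u_\tau(R_0)-x[R_0]$.
By independence and Theorem~\ref{thm:size},
\[
\PP_\xb\{T_{\Sc,\tau}=0\}\le\exp(-\lambda_ne^{-\tau})\,\Phi\big(v_0-x[R_0]\big)+o(1).
\]
If $\Sc=\Rc$, take $R_0=R^\star$.
For a general $\Sc$ and the flat signal, take $R_0$ within $\eps$ of $R^\star$.
Then $v_0=v^\star+o(1)$, $x[R_0]\ge(1-\eps^2/2)\mu$ and $\eps^2v^\star\to0$, so that $\Phi(v_0-x[R_0])\le\Phi(v^\star-\mu)+o(1)$.

{\em Lower bound.}
Take the flat signal and $R_0=R^\star$, so that $y[R]=\xi[R]+\mu\rho(R)$.
We may assume that $\Sc=\Rc$, since a smaller class accepts more often.
We may also assume that $\mu\le v_0+\sqrt{v_0}$, since otherwise $\Phi(v_0-\mu)\to0$ and there is nothing to prove.
Let $\Cc=\{R\in\Rc:\rho(R)>1-3/\sqrt{v_0}\}$.
On $\Nc\setminus\Cc$ we have $\mu\rho\le v_0-2\sqrt{v_0}$.
By Lemma~\ref{lem:near}, the test therefore accepts if the following three events occur:
\[
A_{\tau-\theta}(\Rc\setminus\Nc),
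\qquad
\Big\{\max_\Cc\xi\le\min_\Cc u_\tau-\mu\Big\},
\qquad
\Big\{\max_\Nc\xi\le\sqrt{v_0}\Big\}.
\]
The third has probability tending to one.
Since $\rho\ge0$, Slepian's inequality shows that the first two occur together with probability at least the product of their probabilities.
The first has probability at least $\exp(-\lambda_ne^{-\tau})-o(1)$, by Theorem~\ref{thm:size}.
For the second, \eqref{eq:close} places $\Cc$ in a single $O(v_0^{-1/2})$-block $B$.
As $\cb(B)\to\mathbf 0$, formula \eqref{eq:maxY} shows that $\max Y_{2\cb(B)}$ converges in law to a standard normal variable.
By \eqref{eq:block}, the second event has probability at least $\Phi(v_0-\mu)-o(1)$. \qed

\subsubsection{Proof of Theorem~\ref{thm:pvalue}}

Since $\Sc\subset\Rc$, we have $0\le\hat\alpha_\Rc\le\hat\alpha_\Sc\le1$.
Consequently,
\[
\EE\,|\hat\alpha_\Sc-\hat\alpha_\Rc|
=\int_0^1\Big(\PP\{T_{\Sc,\tau_\alpha}=0\}-\PP\{T_{\Rc,\tau_\alpha}=0\}\Big)\,d\alpha .
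\]
The integrand tends to zero by Theorems~\ref{thm:size} and~\ref{thm:power}, and bounded convergence finishes the proof. \qed

\end{document}
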